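\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\E}{\mathrm E}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\mmse}{\mathsf{mmse}}
\newcommand{\dd}{\mathrm d}

\begin{document}

\title{The Irreducible Loss of Receiver Quantization:\\ High-Resolution Capacity at Every SNR}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhou, Pang, and Zhang showed that, under a Gaussian codebook and nearest neighbor decoding, a receiver quantizer with distortion parameter $\gamma$ costs $\ln(1+\gamma\SNR)$ nats, and that the best uniform quantizer is the one with minimum mean square error (MSE).
We determine the high-resolution loss in Shannon capacity, with no restriction on the codebook or the decoder.
For arbitrary interval quantizers with centroid levels, we prove a matching converse: the capacity loss is asymptotic to $\gamma\SNR$ whenever $\gamma\ln(1/\gamma)\ll\SNR\ll\ln(1/\gamma)$. Neither end of this range can be extended.
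For the uniform quantizer with $2K$ levels and optimal gain control, we determine the capacity loss up to a factor that tends to one as $K\to\infty$, uniformly over all $\SNR>0$.
At $\SNR=K^\alpha$ with $0\le\alpha<2$, it is a fraction $1-\alpha/2$ of the loss under a Gaussian codebook, the optimal loading factor is $\sqrt{1-\alpha/2}$ times the MSE-optimal one, and nearest neighbor decoding attains the optimum.
When $\SNR$ is of order $K^2$ or larger, the gain over the earlier rate is $\ln\ln K+O(1)$ nats.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{digital} receiver observes the channel output through a quantizer of finite resolution.
To choose that resolution, and to set the gain in front of the quantizer, one needs to know how much rate is lost.

Zhou, Pang, and Zhang \cite{ZPZ} answered this question for an independent and identically distributed (i.i.d.) Gaussian codebook with nearest neighbor decoding.
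They found that the generalized mutual information (GMI) is $C-\ln(1+\gamma\SNR)$, where $C=\ln(1+\SNR)$ and $\gamma$ depends only on the quantizer.
For a uniform quantizer, the best gain makes $\gamma$ equal to the normalized minimum MSE, denoted by $\mmse$.
They call $\ln(1+\mmse\cdot\SNR)$ the irreducible loss, and point out that it need not be irreducible outside their GMI analysis.
This paper determines how much of it is unavoidable at high resolution.

\subsection{Related Work on Capacity under Receiver Quantization}

The GMI approach to transceiver distortion was developed by Zhang \cite{Zhang12} and extended to more general decoding metrics in \cite{GNND}.
Singh, Dabeer, and Madhow \cite{SDM} showed that a finitely supported input achieves the capacity of the quantized Gaussian channel, and computed this capacity at low resolution.
Capacity bounds in terms of the number of comparators appear in \cite{Rini}.
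For uniform quantization, Wu, Davis, and Calderbank \cite{WDC} solved the case in which overflows wrap around, and left open the usual saturating quantizer.
Koch \cite{Koch} and, recently, Atrsaei, Sarkiss, and Wigger \cite{ASW} studied dithered uniform quantizers, in models where overload is absent or made negligible by a peak constraint.
Koch and Lapidoth \cite{KL} showed that rare large pulses remove the quantization loss in the low-SNR slope.
None of these works gives a converse that matches a small quantization loss to first order.

\subsection{Related Work in Quantization Theory}

Hui and Neuhoff \cite{HN} determined the asymptotic support and MSE of the optimal uniform quantizer of a Gaussian source.
Fine-quantization expansions of divergence and mutual information are classical for fixed distributions \cite{Poor,DV}.
A capacity converse needs more, since the input may depend on the quantizer.
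It can place mass at favorable positions within the cells, avoid the overload region, or concentrate its energy in pulses.

\subsection{This Work}

\subsubsection{Problem}
We keep the channel of \cite{ZPZ} and allow every codebook satisfying the power constraint and every decoder.
Let $C(q)$ be the capacity under a quantizer $q$.
Let $C_K$ be its supremum over the gain when $q$ is uniform with $2K$ levels.

\subsubsection{Method}
We use the duality bound on mutual information \cite{LM} with a quantized Gaussian reference.
This expresses the loss through explicit contributions of the individual cells, which we bound uniformly over inputs.
Three further ideas are borrowed.
Tail comparison with the Gaussian output, and truncation of the Gaussian input, were used by Polyanskiy and Wu \cite{PW} for peak-limited transmitters.
Inputs on a shifted grid that minimizes the conditional output entropy come from \cite{WDC}.
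Pulses placed just above a large threshold come from \cite{KL}.

\subsubsection{Summary of Contribution}
\begin{itemize}
\item
In Sec.~III we prove a converse to \cite[Theorem 2]{ZPZ}. For all interval quantizers with centroid levels and $\gamma\to0$,
\begin{align}
C-C(q)\sim\gamma\SNR\qquad\text{if}\quad\gamma\ln(1/\gamma)\ll\SNR\ll\ln(1/\gamma).
\end{align}
Both ends of the range are sharp.
\item
In Sec.~IV we strengthen \cite[Theorem 8]{ZPZ} to a characterization of $C-C_K$ that is uniform over all $\SNR>0$; the proof is in Sec.~V. In particular,
\begin{align}
C-C_K\sim\frac{\SNR}{6K^2}\ln\frac{K^2}{1+\SNR}\qquad\text{if}\quad e^{-36K^4/\ln K}\le\SNR\ll K^2.
\end{align}
We also find the loss below and above this range, and show that the optimal loading factor depends on the SNR.
\end{itemize}

\emph{Notation}:
Rates are in nats.
The standard normal density and tail are $\phi$ and $Q$.
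Asymptotic statements refer to sequences along which the quantizer, the SNR, and the input may all vary.
We write $a\sim b$ for $a/b\to1$ and $a\ll b$ for $a/b\to0$.
The letter $c$ denotes positive absolute constants, and $\E[U;\mathcal B]=\E[U1_{\mathcal B}]$.

\section{Preliminaries}

\subsection{Channel Model}

In \cite{ZPZ}, the real and imaginary parts of the output of a complex Gaussian channel are quantized by the same rule.
The channel gain is a fixed known constant.
Absorbing it into the input and normalizing the noise gives two copies of the real channel
\begin{align}
V=X+Z,\qquad Y=q(V),\qquad Z\sim\mathcal N(0,1),
\end{align}
with total input power at most $2s$, where $s=\SNR$.
The quantizer $q$ partitions $\mathbb R$ into finitely many intervals, called cells, and assigns them distinct levels. Put
\begin{align}
\sigma^2=1+s,\qquad\beta=s/\sigma^2,\qquad\lambda=\ln\sigma-I(X;Y).
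\end{align}
Independent components with equal power are optimal, by concavity of capacity in the power.
Hence $C-C(q)=2\inf\lambda$, where here and below inputs satisfy $\E X^2\le s$.

Let $G=\mathcal N(0,\sigma^2)$, with density $g$, and let $\Var_J$ be the variance of $G(\cdot|J)$.
The normalized MSE with centroid levels is
\begin{align}\label{gamma}
\gamma=\sigma^{-2}\sum_{\text{cells }J}G(J)\Var_J.
\end{align}
This is the parameter $\gamma$ of \cite{ZPZ} minimized over the levels.

The uniform quantizer with step $\Delta$ has thresholds $k\Delta$, $|k|\le K-1$, and levels $(k+\frac12)\Delta$, $-K\le k\le K-1$.
Its loading factor is $L=K\Delta/\sigma$. We put
\begin{align}
t=\sigma^2/K^2,\qquad\text{so that}\quad\Delta=L\sqrt t.
\end{align}

\subsection{Achievable Rates from Generalized Mutual Information}

For $a\in\mathbb R$ and $\theta>0$, an i.i.d.\ codebook and the nearest neighbor metric $(y-ax)^2$ achieve the rate \cite{GLT}
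\begin{align}\label{gmi}
R=\E\left[\ln\frac{e^{-\theta(Y-aX)^2}}{\E[e^{-\theta(Y-aX')^2}\mid Y]}\right]\le I(X;Y)
\end{align}
per real dimension, where $X'$ is an independent copy of $X$.

\textbf{Proposition 1} (\cite[Theorems 2 and 8]{ZPZ}, \cite{HN}):
\emph{For a symmetric quantizer with centroid levels, the GMI of the complex Gaussian codebook is $C-\ln(1+\gamma s)$.
For the uniform quantizer with $K\ge2$, the GMI is maximized at the MSE-optimal loading factor $L^*$, where it equals $I^*_{\rm GMI}=C-\ln(1+\mmse\cdot s)$. As $K\to\infty$,}
\begin{align}\label{hn}
\mmse\sim\frac{\ln K}{3K^2},\qquad L^*\sim2\sqrt{\ln K}.
\end{align}

The first rate is achievable without symmetry.
If $X\sim\mathcal N(0,s)$, then $X-\beta V\sim\mathcal N(0,\beta)$ is independent of $V$, so (cf.\ \cite{GNND})
\begin{align}\label{gauss}
2\lambda=2I(X;V|Y)\le\sum_JG(J)\ln(1+\beta\Var_J)\le\ln(1+\gamma s).
\end{align}

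\subsection{A Decomposition of the Rate Loss}

Let $\Phi_x=\mathcal N(x,1)$, and let $W_x$ and $G_Y$ be the images of $\Phi_x$ and $G$ under $q$. For an interval $J$ define
\begin{align}
\psi_x(J)=\Phi_x(J)\,D\big(\Phi_x(\cdot|J)\,\|\,G(\cdot|J)\big),\qquad\psi(x)=\sum_{\text{cells }J}\psi_x(J).
\end{align}
The chain rule gives
\begin{align}\label{chain}
d(x):=D(\Phi_x\|G)=\ln\sigma+\frac{x^2-s}{2\sigma^2}=D(W_x\|G_Y)+\psi(x).
\end{align}
It also gives $\psi(x)\ge\sum_i\psi_x(J_i)$ for disjoint intervals $J_i$, each contained in a cell.

\textbf{Lemma 2}: \emph{Every input satisfies $\lambda\ge D(P_V\|G)$ and}
\begin{align}\label{id}
\lambda=\frac{s-\E X^2}{2\sigma^2}+\E\psi(X)+D(P_Y\|G_Y).
\end{align}
\begin{IEEEproof}
Use (\ref{chain}) in $I(X;Y)=\E D(W_X\|G_Y)-D(P_Y\|G_Y)$ and in $I(X;Y)\le I(X;V)=\E d(X)-D(P_V\|G)$.
\end{IEEEproof}

The log-likelihood ratio $r_x(v)=\ln(\phi(v-x)/g(v))$ satisfies
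\begin{align}\label{r}
r_x(v+y)-r_x(v)=(x-\beta v)y-\beta y^2/2.
\end{align}
Let $\Var_\theta$ denote variance under the density proportional to $ge^{\theta r_x}$ on $J$.
Differentiating its log-normalizer twice and integrating by parts gives
\begin{align}\label{tilt}
\psi_x(J)=\Phi_x(J)\int_0^1\theta\,\Var_\theta(r_x)\,\dd\theta.
\end{align}

\textbf{Lemma 3}:
\emph{If $J$ has length $\delta$ and midpoint $m$, and $\omega=\delta\sup_{v\in J}\max\{|v-x|,|v|/\sigma^2\}$, then}
\begin{align}\label{short}
\psi_x(J)\ge\Phi_x(J)e^{-\omega}\left(\frac{\delta^2(x-\beta m)^2}{24}+\frac{\beta^2\delta^4}{1440}\right).
\end{align}
\emph{If $s\le1$, $|x|$ exceeds an absolute constant, and all thresholds lie in $[-|x|/2,|x|/2]$, then}
\begin{align}\label{far}
\psi(x)\ge x^2/16.
\end{align}
\begin{IEEEproof}
The logarithm of each tilted density oscillates by at most $\omega$ on $J$, so the density is at least $e^{-\omega}/\delta$.
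Thus $\Var_\theta(r_x)$ is at least $e^{-\omega}$ times the variance under the uniform law.
By (\ref{r}), the latter is $\delta^2(x-\beta m)^2/12+\beta^2\delta^4/720$. This proves (\ref{short}).

For (\ref{far}), the ratio $\Phi_x(J)/G(J)$ is at most $\sigma e^{x^2/(8\sigma^2)}$ on bounded cells and at most $1/Q(|x|/(2\sigma))$ on unbounded cells.
Both are at most $e^{x^2/(4\sigma^2)}$ for large $|x|$.
Hence (\ref{chain}) gives $\psi(x)\ge x^2/(4\sigma^2)-1/2\ge x^2/16$.
\end{IEEEproof}

\section{Capacity Under General Receiver Quantization: A Matching Converse}

In this section we assume
\begin{align}\label{range}
\gamma\to0,\qquad\gamma\ln(1/\gamma)\ll s\ll\ln(1/\gamma).
\end{align}
Define $L_1$ by $Q(L_1)=\sigma^2\gamma$. Then
\begin{align}\label{L1}
L_1^2\sim2\ln(1/\gamma),\qquad\sigma/L_1\to0,\qquad\gamma L_1^2/\beta\to0.
\end{align}
For $v\in\mathbb R$, define the finite measure $\mu_v(\mathcal B)=\E[e^{r_X(v)};X-\beta v\in\mathcal B]$.
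For the Gaussian input it is $\mathcal N(0,\beta)$.
The following lemma shows that a good input cannot make its second moment appreciably smaller, even far into the tails.

\textbf{Lemma 4}:
\emph{Assume (\ref{range}), $D(P_V\|G)\le\gamma s$, and that $\beta$ converges.
For every $\epsilon>0$ there is a constant $M$ such that eventually}
\begin{align}\label{moment}
\int_{\beta/M\le|u|\le M}u^2\,\mu_v(\dd u)\ge(1-\epsilon)\beta\qquad\text{\emph{for all }}|v|\le\sigma L_1.
\end{align}
\begin{IEEEproof}
See Appendix A.
\end{IEEEproof}

\textbf{Theorem 5}:
\emph{For every sequence of quantizers and SNRs satisfying (\ref{range}),}
\begin{align}\label{general}
C-C(q)\sim\ln(1+\gamma s)\sim\gamma s.
\end{align}
\begin{IEEEproof}
By (\ref{gauss}), it suffices to show that $2\lambda\ge(1-o(1))\gamma s$ for every sequence of inputs.
Passing to a subsequence, we may assume that $\lambda\le\gamma s$ and that $\beta$ converges.
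By Lemma 2, Lemma 4 then applies.

For a cell $J$, let $v_J$ be the point of its closure nearest to zero, and put $\delta_J=\min\{|J|,\sigma^2/|v_J|\}$.
We first show that $\max_J\delta_J\to0$.
If $|v_J|\ge\sigma L_1/2$, then $\delta_J\le2\sigma/L_1\to0$.
Otherwise put $w=\min\{|J|/\sigma,1\}$.
The cell contains an interval of length $\sigma w$ on which $g\ge\phi(L_1/2+1)/\sigma$.
So (\ref{gamma}) gives $\gamma\ge\phi(L_1/2+1)w^3/12=\gamma^{1/4+o(1)}w^3$.
Therefore $w\le\gamma^{1/4+o(1)}$ and $|J|=\sigma w\to0$.

Next we estimate the contribution of one cell.
Under $G(\cdot|J)$, let $\xi=(V-v_J)/\delta_J$.
If $v_J>0$, its density is proportional to $\exp(-a\xi-\delta_J^2\xi^2/(2\sigma^2))$, where $a=v_J\delta_J/\sigma^2\le1$.
Its support contains $[0,1]$, and is larger only when $a=1$.
The case $v_J<0$ is symmetric, and if $v_J=0$ then $\xi$ is nearly uniform on a unit interval.
In all cases the density is $O(e^{-|\xi|})$, with an absolute constant.
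Thus $\Var(\xi)$ is bounded above and away from zero, and $\max_J\Var_J\to0$.

Fix $\epsilon$ and the corresponding $M$, and suppose that $u=x-\beta v_J$ satisfies $\beta/M\le|u|\le M$. By (\ref{r}),
\begin{align*}
\tilde r:=r_x(V)-r_x(v_J)=u\delta_J(\xi-\eta\xi^2),\qquad|\eta|\le M\delta_J/2.
\end{align*}
Uniformly in $J$, $u$, and $\theta\in[0,1]$, we have $\E e^{\theta\tilde r}\to1$, and $e^{\theta\tilde r}\ge1-o(1)$ on $\{|\xi|\le\delta_J^{-1/2}\}$.
Using the exponential tails of $\xi$, we obtain
\begin{align*}
\Var_\theta(r_x)\ge(1-o(1))\min_b\E\big[(\tilde r-b)^2;|\xi|\le\delta_J^{-1/2}\big]=(1-o(1))u^2\Var_J.
\end{align*}
Also $\Phi_x(J)=G(J)e^{r_x(v_J)}\E e^{\tilde r}$. So (\ref{tilt}) yields
\begin{align*}
2\psi_x(J)\ge(1-o(1))\,G(J)\Var_J\;e^{r_x(v_J)}u^2.
\end{align*}
Average over $X$ and apply (\ref{id}) and (\ref{moment}):
\begin{align*}
2\lambda\ge(1-\epsilon-o(1))\,\beta\sum_{J:\,|v_J|\le\sigma L_1}G(J)\Var_J.
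\end{align*}
The omitted cells have total mass at most $2Q(L_1)=2\sigma^2\gamma$ and variances $o(1)$.
The sum is therefore $(1-o(1))\sigma^2\gamma$.
Since $\beta\sigma^2=s$ and $\epsilon$ is arbitrary, the theorem follows.
\end{IEEEproof}

\emph{Remark}:
Theorem 5 assumes no symmetry and no limiting point density, and it allows overload to dominate the distortion.
In the range (\ref{range}), the capacity loss depends to first order only on the centroid MSE.
The next result shows that this range cannot be enlarged.

\textbf{Proposition 6}:
\emph{For every $a>0$ there are quantizers with $\gamma\to0$ and $s\sim2a\ln(1/\gamma)$ for which $\limsup\,(C-C(q))/(\gamma s)<1$.
The same holds with $s\sim2a\gamma\ln(1/\gamma)$.}
\begin{IEEEproof}
See Appendix B.
\end{IEEEproof}

\section{Optimal Uniform Quantization at Every SNR}

The answer involves the smallest entropy of quantized noise and the largest differential entropy of a bounded signal:
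\begin{align}
H_0(\Delta)=\inf_xH\left(\left\lfloor\frac{x+Z}{\Delta}\right\rfloor\right),\qquad
S(L)=\sup\{h(U):|U|\le L,\ \E U^2\le1\}.
\end{align}
The supremum is attained by a uniform or truncated Gaussian density. Define
\begin{align}\label{F}
F(t)=2\inf_{\Delta>0}\left\{H_0(\Delta)+\ln\Delta-S(\Delta/\sqrt t)\right\}.
\end{align}
With $T=\max\{0,\ln(1/s)\}$ and $T_K=36K^4/\ln K$, put
\begin{align}\label{Lambda}
\Lambda_K(s)=\begin{cases}
\dfrac{s}{1+s}\,F\!\left(\dfrac{1+s}{K^2}\right),&T\le T_K,\\[3mm]
s\sqrt{\dfrac{2\ln(T/K^2)}{T}},&T>T_K.
\end{cases}
\end{align}

\textbf{Theorem 7}:
\emph{As $K\to\infty$,}
\begin{align}\label{main}
\sup_{s>0}\left|\frac{C-C_K}{\Lambda_K(s)}-1\right|\to0\qquad\text{\emph{and}}\qquad\sup_{s>0}\big|C-C_K-\Lambda_K(s)\big|\to0.
\end{align}
\emph{Moreover, the following hold.}
\begin{itemize}
\item \emph{The function $F$ is positive, continuous, and nondecreasing. It satisfies $F(t)\sim\frac t6\ln\frac1t$ as $t\to0$ and $F(t)=\ln\frac t4+o(1)$ as $t\to\infty$.}
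\item \emph{If $t\to0$ or $t\to\infty$, then i.i.d.\ codebooks with nearest neighbor decoding attain the loss $\Lambda_K(s)$ to the accuracy in (\ref{main}). If $t\to t_0\in(0,\infty)$, they achieve $C_K-O(1)$.}
\item \emph{If $t\to0$ and $\limsup T/T_K<1$, then every sequence of inputs and steps with $2\lambda\sim C-C_K$ has loading factor}
\begin{align}\label{load}
L\sim\sqrt{2\ln\frac{K^2}{1+s}}.
\end{align}
\end{itemize}
\begin{IEEEproof}
See Sec.~V-C.
\end{IEEEproof}

We now compare this with the loss $C-I^*_{\rm GMI}$ of \cite{ZPZ}.

\textbf{Corollary 8}:
\emph{Let $K\to\infty$. If $s=O(K^2)$, then}
\begin{align}\label{ratio}
\frac{C-C_K}{\ln(1+\mmse\cdot s)}=o(1)+\begin{cases}1-\dfrac{\ln(1+s)}{2\ln K},&T\le T_K,\\[2mm]\sqrt{T_K/T},&T>T_K.\end{cases}
\end{align}
\emph{If $s/K^2$ is bounded away from zero, then $C_K-I^*_{\rm GMI}=\ln\ln K+O(1)$, and nearest neighbor decoding achieves this gain.}
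\begin{IEEEproof}
We argue along subsequences.
If $\mmse\cdot s\to0$, divide (\ref{Lambda}) by $s\ln K/(3K^2)$.
In the second line, $\ln(T/K^2)\sim2\ln K$ when $T/T_K$ is bounded, and monotonicity in $T$ covers $T/T_K\to\infty$.
If $\mmse\cdot s$ is bounded away from zero and $s=O(K^2)$, both sides of (\ref{ratio}) tend to zero: the numerator vanishes if $t\to0$, and otherwise it is bounded while the denominator diverges.
Finally, for $t$ bounded away from zero, $\ln(1+\mmse\cdot s)=\ln(t\ln K)+O(1)$ and $F(t)=\ln t+O(1)$.
\end{IEEEproof}

\emph{Remark}:
For $s=O(K^2)$, the loss of \cite{ZPZ} is thus irreducible to first order exactly when
\begin{align}
\exp\big(-(36+o(1))K^4/\ln K\big)\le s\le K^{o(1)}.
\end{align}
This includes every fixed SNR.
The lower endpoint is far below any SNR of practical interest, but the upper one affects gain control.
At $s=K^\alpha$ with $0<\alpha<2$, (\ref{load}) gives $L\sim L^*\sqrt{1-\alpha/2}$, so capacity maximization and MSE minimization call for different gains.

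\section{Asymptotic Analysis: Characterization of $C_K$}

When $t\to0$ we use the abbreviations
\begin{align}
\tau=\frac t6\ln\frac1t,\qquad\rho=\sqrt{\frac{2\ln(T/K^2)}T}\ \text{ if }T\ge3K^2,\qquad\rho=\infty\ \text{ otherwise}.
\end{align}
The quantity $\rho$ is nonincreasing in $T$. At $T=T_K$ we have $\rho\sim\tau\sim\ln K/(3K^2)$.

\subsection{Converse Bounds for Overload and Underload}

The first bound shows that no input can avoid the cost of a limited quantization range.

\textbf{Proposition 9}:
\emph{If $L$ exceeds an absolute constant and all thresholds lie in $[-\sigma L,\sigma L]$, then for every $s>0$ and every input,}
\begin{align}\label{over}
\lambda\ge c\,\beta L^{-7}e^{-L^2/2}.
\end{align}
\begin{IEEEproof}
Put $\delta=1/L$. Suppose first that $s\ge L^{-2}$, so that $\beta\ge1/(2L^2)$.
Let $\mathcal B$ be the union of $\lceil\sigma L\rceil$ consecutive intervals of length $\delta$ starting at $\sigma L$.
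It lies in the top cell and below $\sigma(L+2)$, and $G(\mathcal B)\ge ce^{-L^2/2}/L$.
If $P_V(\mathcal B)\le G(\mathcal B)/2$, then Lemma 2 and the Hellinger bound give
\begin{align*}
\lambda\ge D(P_V\|G)\ge\big(\sqrt{G(\mathcal B)}-\sqrt{P_V(\mathcal B)}\big)^2\ge cG(\mathcal B).
\end{align*}
Otherwise $\Pr(V\in\mathcal B,|Z|\le2L)\ge G(\mathcal B)/4$.
Each of the short intervals that meets $[x-2L,x+2L]$ has $\omega\le3$.
The second term of (\ref{short}) then gives $\lambda\ge\E\psi(X)\ge c\beta^2\delta^4G(\mathcal B)$.
Both alternatives imply (\ref{over}).

Now suppose that $s<L^{-2}$. For $0\le x\le2\sigma L$, apply (\ref{short}) to $J=[\sigma L,\sigma L+\delta]$.
On $J$ we have $(v-x)^2\le(\sigma L+\delta)^2\le L^2+5$.
Hence $\omega\le3$ and $\Phi_x(J)\ge c\delta e^{-L^2/2}$.
The midpoint satisfies $m\le2L$, so $x^2\le8L^4((x-\beta m)^2+\beta^2\delta^2)$. It follows that
\begin{align*}
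\psi(x)\ge cL^{-7}e^{-L^2/2}x^2.
\end{align*}
By (\ref{far}) this also holds for $x>2\sigma L$, and by reflection for $x<0$.
The coefficient of $x^2$ is less than $1/(2\sigma^2)$, so (\ref{id}) gives $\lambda\ge cL^{-7}e^{-L^2/2}s$.
\end{IEEEproof}

The second bound gives the cost of the step size, whatever the range.

\textbf{Proposition 10}:
\emph{If $t\to0$, then uniformly over steps and inputs,}
\begin{align}\label{under}
2\lambda\ge(1-o(1))\,\beta\min\{\Delta^2/12,\ t^{4/5},\ \rho\}-o(\beta\min\{\tau,\rho\}).
\end{align}
\begin{IEEEproof}
See Appendix C.
\end{IEEEproof}

\subsection{Achievable Rates and the Transition Region}

\textbf{Proposition 11}:
\emph{As $K\to\infty$, the step and the input can be chosen so that the rate (\ref{gmi}) satisfies}
\begin{enumerate}
\item $C-2R\le(1+o(1))\beta\tau$ \emph{if $t\to0$;}
\item $C-2R\le(1+o(1))\beta\rho$ \emph{if $T\ge T_K$;}
\item $R\ge\ln(2K)-O(1)$ \emph{if $\liminf t>0$, and} $R\ge\ln(2K)-o(1)$ \emph{if $t\to\infty$.}
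\end{enumerate}
\begin{IEEEproof}
See Appendix D.
\end{IEEEproof}

\textbf{Proposition 12}:
\emph{The function $F$ is finite, continuous, and nondecreasing, and $F(t)=\ln(t/4)+o(1)$ as $t\to\infty$.
If $K\to\infty$ and $t\to t_0\in(0,\infty)$, then $C-C_K\to F(t_0)$.}
\begin{IEEEproof}
See Appendix E.
\end{IEEEproof}

\subsection{Proof of Theorem 7}

Suppose first that $t\to0$, and fix $\eta\in(0,1)$.
If $L^2\le2(1-\eta)\ln(1/t)$, apply Proposition 9 with $L$ replaced by $\sqrt{2(1-\eta)\ln(1/t)}$.
This gives $\lambda\ge\beta t^{1-\eta+o(1)}\gg\beta\tau$.
Otherwise $\Delta^2/12\ge(1-\eta)\tau$.
Since $t^{4/5}\gg\tau$, Proposition 10 then gives $2\lambda\ge(1-\eta-o(1))\beta\min\{\tau,\rho\}$.
The minimum is asymptotic to $\tau$ for $T\le T_K$ and to $\rho$ for $T>T_K$.
Together with Proposition 11, this proves
\begin{align}\label{small}
C-C_K\sim\beta\min\{\tau,\rho\}\qquad(t\to0).
\end{align}

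To find the behavior of $F$ at zero, take any $t_n\to0$.
By Proposition 12 we can choose $K_n$ so large that $s_n=t_nK_n^2-1\to\infty$ and $|C-C_{K_n}-F(t_n)|\le t_n$.
Then (\ref{small}) gives $F(t_n)\sim\frac{t_n}6\ln\frac1{t_n}$.
By monotonicity, $F$ is positive everywhere.

It suffices to verify (\ref{main}) along sequences on which $t$ converges in $[0,\infty]$.
The limit zero is covered by (\ref{small}), where both sides vanish.
A finite positive limit is covered by Proposition 12, since then $\beta\to1$.
If $t\to\infty$, Proposition 11 and the bound $C_K\le2\ln(2K)$ give $C-C_K=\ln(t/4)+o(1)=\beta F(t)+o(1)$.
The assertions about nearest neighbor decoding follow from Proposition 11 and the same bound.

Finally, under the hypotheses of (\ref{load}), we have $\liminf\rho/\tau>1$ and $2\lambda\sim\beta\tau$.
The overload argument above forces $L^2\ge(2-o(1))\ln(1/t)$.
Proposition 10 forces $\Delta^2/12\le(1+o(1))\tau$, which is the reverse inequality. $\hfill\blacksquare$

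\section{Concluding Remarks}

At every fixed SNR, the transceiver of \cite{ZPZ} has the smallest possible high-resolution loss to first order.
This holds for the optimal uniform quantizer and for arbitrary interval quantizers with centroid levels.
When the SNR grows as a power of the number of levels, truncating the codebook and reducing the loading factor lowers the loss without changing the decoder.

The results are asymptotic in the resolution and do not give the exact capacity for a given $K$.
The non-Gaussian codebooks use knowledge of the channel phase at the transmitter, while the converses hold with or without it.
When $s$ is of order $K^2$, our construction attaining $F$ uses a matched decoder.
We have not determined whether nearest neighbor decoding can close the remaining bounded gap in that region.

\begin{appendices}

\section{Proof of Lemma 4}

By reflection, it suffices to treat an arbitrary sequence $v\in[0,\sigma L_1]$, and we may pass to subsequences.
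Let $f=\dd P_V/\dd G$, so that $f(v)=\E e^{r_X(v)}$. By (\ref{r}),
\begin{align}\label{laplace}
\int e^{yu}\mu_v(\dd u)=e^{\beta y^2/2}f(v+y).
\end{align}
Divergence dominates squared Hellinger distance. Hence, for a bounded interval $\mathcal H$,
\begin{align}\label{hell}
\int_{\mathcal H}(\sqrt f-1)^2\le\zeta^2:=\frac{\gamma s}{\min_{\mathcal H}g}.
\end{align}
We also use $g(\sigma L_1)\ge L_1Q(L_1)/\sigma=L_1\sigma\gamma$.

\emph{Case 1: $\beta\to\beta_0>0$.}
Take $\mathcal H=[v-6,v-1]$. Then $\zeta^2\le\sigma/L_1\to0$.
Along a subsequence, (\ref{laplace}) converges to $e^{\beta_0y^2/2}$ for almost every $y\in(-6,-1)$, and by convexity for every such $y$.
Convergence of moment generating functions near zero implies weak convergence \cite{Curtiss}.
So the normalized measures $e^{-2u}\mu_v(\dd u)$ converge weakly to $\mathcal N(-2\beta_0,\beta_0)$, and $\mu_v$ converges vaguely to $\mathcal N(0,\beta_0)$.
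The lower limit of the integral in (\ref{moment}) is therefore at least the corresponding Gaussian integral.
This exceeds $(1-\epsilon)\beta_0$ for an $M$ depending only on $\epsilon$ and $\beta_0$.

\emph{Case 2: $\beta\to0$.} We show that $M=1$ works.
If $\beta\ge L_1^{-3}$, take $\mathcal H=[v-6,v-1]$.
Then $\min_{\mathcal H}g\ge g(\sigma L_1-1)\ge\gamma e^{L_1/2}$, so $\zeta\le e^{-L_1/4}$.
If $\beta<L_1^{-3}$, take $\mathcal H=[0,5]$, so that $\zeta=O(\sqrt{\beta\gamma})$.
By averaging (\ref{hell}), there is a point $v_0$ in the first unit interval of $\mathcal H$ with $|f(v_0+j)-1|\le3\zeta$ for $j=0,\dots,4$.

Put $b=v-v_0$ and $\kappa=\beta+\zeta/\beta$.
We have $|b|\le6$ for the first choice of $\mathcal H$ and $|b|\le2L_1$ for the second. In both cases, using (\ref{L1}),
\begin{align}\label{b}
\beta(1+|b|)^2\to0,\qquad\kappa(1+|b|)\to0.
\end{align}
Let $\mu=\mu_{v_0}$ and $w=e^u-1$.
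By (\ref{laplace}), $\int e^{ju}\dd\mu=1+\beta j^2/2+O(\beta\kappa)$ for $0\le j\le4$. Taking finite differences gives
\begin{align*}
\int w^2\dd\mu=\beta+O(\beta\kappa),\qquad\int w^3\dd\mu=O(\beta\kappa),\qquad\int w^4\dd\mu=O(\beta\kappa).
\end{align*}
Thus the probability measure $\nu$ proportional to $w^2\mu$ satisfies $\E_\nu w=O(\kappa)$ and $\E_\nu w^2=O(\kappa)$.

Fix a small $\eta>0$, on which implied constants may now depend. Let $\mathcal B=\{\beta(1+|b|)/\eta\le|u|\le\eta\}$.
On $\{|u|>\eta\}$ we have $|w|\ge\eta/2$, so this set contributes $O(\kappa)$ to both the mass of $\nu$ and $\E_\nu|w|$.
On $\{|u|<\beta(1+|b|)/\eta\}$ we have $|w|=O(\beta(1+|b|))$.
Since $\mu(\mathbb R)\to1$, this set has $\nu$-mass $O(\beta(1+|b|)^2)$.
As $u=w+O(w^2)$ on $\mathcal B$, we conclude that
\begin{align*}
\nu(\mathcal B)\to1,\qquad\E_\nu[u;\mathcal B]=O\big(\kappa+\beta(1+|b|)\big).
\end{align*}
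Jensen's inequality and (\ref{b}) now give $\E_\nu[e^{bu};\mathcal B]\ge1-o(1)$.

By (\ref{r}), $\mu_v$ is the image of $e^{bu-\beta b^2/2}\mu(\dd u)$ under $u\mapsto u-\beta b$.
On $\mathcal B$ we have $\beta\le|u-\beta b|\le1$ and $|u-\beta b|\ge(1-\eta)e^{-\eta}|w|$.
The integral in (\ref{moment}) is thus at least
\begin{align*}
(1-\eta)^2e^{-2\eta-\beta b^2/2}\int_{\mathcal B}w^2e^{bu}\dd\mu\ge\big((1-\eta)^2e^{-2\eta}-o(1)\big)\beta.
\end{align*}
Taking $\eta$ small completes the proof.

\section{Proof of Proposition 6}

Let $L\to\infty$, and take $J_0=[\sigma L,\infty)$ as one cell.
As the partition of its complement is refined, $\gamma$ and the mutual information of any given input converge to their values for the output $\min\{V,\sigma L\}$.
It therefore suffices to treat this output. For it, $\Var_{J_0}\sim\sigma^2/L^2$, $\gamma\sim Q(L)/L^2$, and $L^2\sim2\ln(1/\gamma)$.

For $s=aL^2$, the first inequality in (\ref{gauss}) gives $2\lambda/(\gamma s)\le\ln(1+a)/a+o(1)$, and $\ln(1+a)<a$.

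For $s=aQ(L)$, fix $\kappa\in(0,1)$ and put $x_0=\kappa/L$.
Let $X$ have mean zero and take the values $-x_0$ and $s/x_0$.
Then $\E X^2=s$, $\Pr(X=-x_0)\le s/x_0^2$, and $\lambda=D(P_V\|G)+I(X;V|Y)$.
Let $X_G\sim\mathcal N(0,s)$.
The bound $D\le\chi^2$, the inequality $g\ge\phi/\sigma$, and the Hermite expansion give
\begin{align*}
D(P_V\|G)\le\sigma\sum_{k\ge3}\frac{(\E X^k-\E X_G^k)^2}{k!}=O(s^2x_0^2+s^4)=O(a\kappa^2\gamma s),
\end{align*}
because $|\E X^k|\le sx_0^{k-2}$ and $(\E X_G^k)^2\le k!\,s^k$.

Uniformly for $|x|\le x_0$, we have $\Phi_x(J_0)\sim Q(L)e^{Lx}$, and $\Phi_x(\cdot|J_0)$ has variance $\sim L^{-2}$.
The tilting identity (\ref{tilt}), with reference $\Phi_0$, therefore gives
\begin{align*}
I(X;V|Y)&\le\E\big[\Phi_X(J_0)D(\Phi_X(\cdot|J_0)\|\Phi_0(\cdot|J_0))\big]\\
&\sim\frac\gamma2\E[X^2e^{LX}]\le(e^{-\kappa}+o(1))\frac{\gamma s}2.
\end{align*}
Hence $\limsup2\lambda/(\gamma s)\le e^{-\kappa}+O(a\kappa^2)$, which is less than one for small $\kappa$.

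\section{Proof of Proposition 10}

Put $\epsilon=\beta t/(1+T)=o(\beta\min\{\tau,\rho\})$.
Let $G'$ be the mixture of $G_Y$, with weight $1-\epsilon$, and the uniform law on the $2K$ levels. Then
\begin{align*}
D(W_x\|G')\le\min\{d(x)-\psi(x)+2\epsilon,\ B\},\qquad B:=\ln\frac{2K}\epsilon\le T+\ln(2K^3(1+T)).
\end{align*}
Fix a small $\eta>0$, and define
\begin{align*}
z=|x|/\sigma^2,\qquad w(x)=\beta^2+z^2,\qquad2\kappa=(1-\eta)\min\{\Delta^2/12,t^{4/5},\rho\}.
\end{align*}
We will show that eventually, for all $\Delta$ and $x$,
\begin{align}\label{point}
\max\{\psi(x),\ d(x)-B\}\ge\kappa w(x).
\end{align}
This suffices. Indeed, $\E w(X)=\beta-(s-\E X^2)/\sigma^4$ and $\kappa\le1/2$, so $I(X;Y)\le\E D(W_X\|G')$ gives
\begin{align*}
\lambda\ge\frac{s-\E X^2}{2\sigma^2}+\kappa\E w(X)-2\epsilon\ge\kappa\beta-2\epsilon.
\end{align*}
By symmetry let $x\ge0$, and write $V=x+Z$.

\emph{Case 1: $z\le t^{-3/8}$.}
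If $\Delta\le7t^{2/5}$, put $\delta=\Delta$.
Otherwise choose an integer $n$ with $\delta=\Delta/n\in[3.5t^{2/5},7t^{2/5}]$.
Then $\delta^2/12\ge\min\{\Delta^2/12,t^{4/5}\}$ and $\delta(1+z)\le14t^{1/40}\to0$.
The grid of step $\delta$ refines the cells.
Let $V+U$ be the midpoint of the grid interval containing $V$, so that $|U|\le\delta/2$.
Summing (\ref{short}) over the grid gives
\begin{align*}
\psi(x)\ge\frac{\delta^2}{24}\E\left[(z-\beta Z-\beta U)^2e^{-\delta(z+|Z|+\delta)}\right]\ge\frac{\delta^2}{24}w(x)\big(1-O(\delta(1+z))\big).
\end{align*}
Here we used $\E(z-\beta Z)^2=w(x)$, $\max\{z,\beta\}\le\sqrt{w(x)}$, and $e^{-y}\ge1-y$. This proves (\ref{point}).

In the remaining cases $z>t^{-3/8}$. Hence $w(x)\sim z^2$ and $x^2/\sigma^2>t^{-3/4}\sigma^2\ge K^{3/2}$.

\emph{Case 2: $x^2/\sigma^2\ge2(1+\eta)T$.}
Now $\ln(2K^3(1+T))=o(x^2/\sigma^2)$, so
\begin{align*}
d(x)-B\ge\left(\frac\eta{1+\eta}-o(1)\right)\frac{x^2}{2\sigma^2}.
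\end{align*}
Since $x^2/\sigma^2\ge z^2$ and $\kappa\to0$, (\ref{point}) follows.

\emph{Case 3: $K^{3/2}<x^2/\sigma^2<2(1+\eta)T$.}
Here $T\to\infty$, $\sigma\to1$, and $w(x)\sim x^2$.
Put $\Delta_0=x/(2K)$.
If $\Delta\le\Delta_0$, then (\ref{far}) proves (\ref{point}). So assume $\Delta>\Delta_0$, which implies $\Delta\ge1/x$.

Let $V_0$ be the distance from zero to the cell containing $V$.
That cell has $G$-mass at least $g(V_0+1/x)/x$, and $V_0\le|V|$.
Therefore $D(W_x\|G_Y)\le\E V_0^2/(2\sigma^2)+O(\ln x)$.
Put $U=\min\{V\bmod\Delta,\Delta_0\}$.
On $\{|Z|\le\sqrt x\}$ we have $0\le V_0\le V-U$, and so $V^2-V_0^2\ge(2-o(1))xU$.
The complementary event has probability at most $e^{-x/2}$. By (\ref{chain}),
\begin{align}\label{residue}
\psi(x)\ge\frac{\E[V^2-V_0^2]}{2\sigma^2}-O(\ln x)\ge(1-o(1))\,x\,\E U-O(\ln x).
\end{align}

We need two estimates, uniform in $x$ and $\Delta\ge\Delta_0$:
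\begin{align}\label{U}
\E U\ge c\min\{\Delta_0,1\},\qquad\E U\ge(1-o(1))\sqrt{2\ln\Delta_0}\quad\text{as }\Delta_0\to\infty.
\end{align}
For the first, let $a=\min\{\Delta_0,1\}/2$.
Translation by $a$ maps $\{v:v\bmod\Delta<a\}$ into its complement.
That complement thus occupies length at least $3/4$ in $[x-1,x+1]$, and $\E U\ge3a\phi(1)/4$.

For the second, let $u=\sqrt{2\ln\Delta_0}$ and $y=x\bmod\Delta$, and fix $\eta'\in(0,1/2)$.
\begin{itemize}
\item If $y\le(1-\eta')u$, the event $-y-1\le Z<-y$ gives $\E U\ge(\Delta_0-1)\phi((1-\eta')u+1)\gg u$.
\item If $y\ge\Delta/2$, the event $-1\le Z\le0$ gives $\E U\ge c(\Delta_0/2-1)\gg u$.
\item Otherwise, the event $|Z|\le\eta'u$ gives $\E U\ge(1-2\eta'-o(1))u$.
\end{itemize}
This proves (\ref{U}).

If $x\le K^{3/2}$, then $x\min\{x/K,1\}\ge\sqrt K\gg\ln x$.
So (\ref{residue}) and the first estimate give $\psi(x)/x^2\ge cK^{-3/2}\gg t^{4/5}$.
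If $x>K^{3/2}$, then $\Delta_0\to\infty$ and $T\ge3K^2$. The second estimate gives
\begin{align*}
\frac{2\psi(x)}{x^2}\ge(2-o(1))\sqrt{\frac{\ln(x^2/K^2)}{x^2}}\ge(1-o(1))\frac\rho{\sqrt{1+\eta}},
\end{align*}
because the square root decreases in $x$ and $x^2<2(1+\eta)\sigma^2T$.
In both cases (\ref{point}) holds.

\section{Proof of Proposition 11}

\emph{1) Gaussian and truncated Gaussian inputs.}
If $s$ is bounded, then $\beta\tau\sim s\ln K/(3K^2)$ and Proposition 1 suffices.
Passing to subsequences, we may therefore assume $s\to\infty$.
Put $L_0=\sqrt{2\ln(1/t)}$ and $\Delta=(\sigma+1)L_0/K$, so that $\Delta^2/12\sim\tau\to0$.
Let $X$ be $\mathcal N(0,s)$ conditioned on $|X|\le\sqrt sL_0$.
The removed mass is $p=2Q(L_0)=O(t/L_0)$, and $\E X^2=s(1-O(tL_0))=s(1-o(\tau))$.
Since $\E\phi(y-X')\le g(y)/(1-p)$, the choice $a=1$, $\theta=1/2$ in (\ref{gmi}) gives
\begin{align}\label{trunc}
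C-2R\le\E(Y-X)^2-\E Y^2/\sigma^2-2\ln(1-p).
\end{align}

Write $Y=V+U_0+U_1$, where $U_0=\Delta/2-(V\bmod\Delta)$. The standard Fourier series are
\begin{align*}
U_0=\frac\Delta\pi\sum_{n\ge1}\frac{\sin(2\pi nV/\Delta)}n,\qquad
U_0^2=\frac{\Delta^2}{12}+\frac{\Delta^2}{\pi^2}\sum_{n\ge1}\frac{\cos(2\pi nV/\Delta)}{n^2}.
\end{align*}
They show that, conditionally on $X$, the means of $U_0$, $ZU_0$, and $U_0^2-\Delta^2/12$ are uniformly $O(e^{-2\pi^2/\Delta^2})=o(\tau)$.
The overload error satisfies $|U_1|\le(|Z|-L_0+\Delta)1_{\{|Z|\ge L_0\}}$.
Hence $\E U_1^2$, $\E|U_0U_1|$, $\E|ZU_1|$, and $\E|XU_1|/\sigma$ are all $O(t)=o(\tau)$. Consequently
\begin{align*}
\E(Y-X)^2=1+\frac{\Delta^2}{12}+o(\tau),\qquad
\frac{\E Y^2}{\sigma^2}\ge\frac{\E V^2+2\E[V(U_0+U_1)]}{\sigma^2}\ge1-o(\tau).
\end{align*}
Substitution in (\ref{trunc}) proves the claim, as $\beta\to1$.

\emph{2) On-off input.}
Put $A=\sqrt{2T}$, $\Delta=A/(K-1)$, and $u=\sqrt{2\ln\Delta}$. Since $T\ge T_K$, we have $\Delta\to\infty$.
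Let $X$ equal $x_1=A+u$ with probability $p=s/x_1^2$, and zero otherwise.
Choose $a$ and $\theta$ so that $ax_1=A+\Delta$ and $2\theta ax_1=A$.
With $Y_0=Y-\Delta/2$, the ratio of the metric $e^{-\theta(Y-ax)^2}$ at $x=x_1$ to its value at $x=0$ is $w=e^{AY_0-A^2/2}$. Thus
\begin{align*}
R=p\,\E[\ln w\mid X=x_1]-\E\ln(1-p+pw)\ge p\,\E[\ln w\mid X=x_1]-p\,\E w.
\end{align*}
We have $Y_0\le A$, $Y_0\le\max\{V,0\}$, and $p\le e^{-A^2/2}$.
So $\E w\le pe^{A^2/2}+1+\E e^{AZ-A^2/2}\le3$.
Also $A-Y_0\le(A-V+\Delta)1_{\{V<A\}}$, whose mean given $X=x_1$ is at most $\phi(u)+\Delta Q(u)\le1$. Therefore
\begin{align*}
2R\ge\frac{s(A^2-2A-6)}{(A+u)^2}\ge s\left(1-\frac{2u+3}A\right).
\end{align*}
The claim follows from $C\le s$, $\beta\sim s$, and $(2u+3)/A\sim\rho$.

\emph{3) Equiprobable input.}
Put $\Delta=\sqrt s/K\sim\sqrt t$, and let $X$ be uniform on the $2K$ levels.
Then $|Y-X|\le2|Z|$, since $Y$ is a level nearest to $V$.
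Taking $a=1$ and $\theta=1/\Delta$ in (\ref{gmi}) gives
\begin{align*}
R\ge\ln(2K)-\frac4\Delta-\ln\sum_{k\in\mathbb Z}e^{-\Delta k^2},
\end{align*}
which proves both assertions.

\section{Proof of Proposition 12}

\emph{Properties of $F$.}
We have $H_0(\Delta)+\ln\Delta\ge h(Z)\ge S(L)$, so $0\le F<\infty$.
For $a\ge1$, scaling gives $S(L)\le S(aL)\le S(L)+\ln a$.
Hence $F(t)\le F(at)\le F(t)+\ln a$, which proves monotonicity and continuity.
The bound $S(L)\le\ln(2L)$ gives $F(t)\ge\ln(t/4)$.
Taking $\Delta=\sqrt t$ gives $F(t)\le\ln(t/4)+2H_0(\sqrt t)$, and $H_0(\Delta)\to0$ as $\Delta\to\infty$.

Now let $t\to t_0$.
Write $N\in\{-K,\dots,K-1\}$ for the cell index, and put $N'=\lfloor V/\Delta\rfloor$.
Suppose that $\Delta$ is bounded away from zero and $K\Delta-|x|\to\infty$.
Then $\E[\,|N'-N|\mid X=x]\to0$ uniformly.
An integer variable whose absolute mean vanishes has vanishing entropy, by the geometric maximum-entropy bound.
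So, for such inputs, replacing $N$ by $N'$ changes entropies by $o(1)$.

\emph{Achievability.}
Fix $\Delta>0$ and $\epsilon\in(0,1)$, and put $L=\Delta/\sqrt{t_0}$.
Choose $U$ attaining $S(L)$, and $x_0\in[0,\Delta)$ attaining $H_0(\Delta)$ within $\epsilon$.
Let $M=\lfloor(1-\epsilon)\sigma U/\Delta\rfloor$ and $X=x_0+\Delta M$.
Since $|X-(1-\epsilon)\sigma U|\le\Delta$, the power constraint eventually holds and $K\Delta-\sup|X|\to\infty$.
Now $N'=M+\lfloor(x_0+Z)/\Delta\rfloor$ is a sum of independent variables. Hence
\begin{align*}
H(N')\ge H(M)\ge S(L)+\ln\frac{(1-\epsilon)\sigma}\Delta,\qquad H(N'|X)\le H_0(\Delta)+\epsilon.
\end{align*}
Letting $\epsilon\to0$ and optimizing $\Delta$ gives $\limsup(C-C_K)\le F(t_0)$.

\emph{Converse.}
It suffices to consider steps and inputs with bounded $\lambda$, so that $I(X;N)\ge\ln K-O(1)$.
Let $U'$ be uniform on $[0,1]$ and independent of $N$, and put $U=\Delta(N+U')/(\sigma+\Delta)$.
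Then $|U|\le L=\Delta/\sqrt t$.
Also $\E U^2\le1$, because $\Delta|N+U'|\le|V|+\Delta$. Therefore
\begin{align}\label{HN}
H(N)\le S(L)+\ln(1+\sigma/\Delta).
\end{align}
As $S(L)\le h(Z)$, this forces $\Delta$ to be bounded.
The duality bound with reference probabilities proportional to $\sup_x\Phi_x(J)$ gives $I(X;N)\le\ln(2+K\Delta)$.
So $\Delta$ is also bounded away from zero, and $H_0(\Delta)$ is bounded.

Let $p=\Pr(|N|\ge K-\sqrt K)$. From
\begin{align*}
\ln K-O(1)\le H(N)\le\ln2+p\ln(2\sqrt K+2)+(1-p)\ln(2K)
\end{align*}
we obtain $p\to0$.
Since $Z$ has the sign of $X$ with probability one half, $\Pr(|X|\ge(K-\sqrt K+1)\Delta)\le2p\to0$.
For all other input values, $H(N|X=x)\ge H_0(\Delta)-o(1)$ uniformly.
Thus $H(N|X)\ge H_0(\Delta)-o(1)$. Combining this with (\ref{HN}) gives
\begin{align*}
2\lambda\ge2\big(H_0(\Delta)+\ln\Delta-S(\Delta/\sqrt t)\big)-o(1)\ge F(t)-o(1).
\end{align*}
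Continuity of $F$ completes the proof.

\end{appendices}

\end{document}
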